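\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Search}{\textnormal{\textsc{Search}}}

\begin{document}
\title{A superlinear lower bound for treasure hunt in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the treasure hunt problem, an agent walks through an unknown unweighted graph until it reaches a treasure hidden at an unknown distance $d$ from its start. Let $e(d)$ be the number of edges with an endpoint at distance less than $d$. The best known deterministic algorithm has cost $\bigO(e(d)\log d)$, and it was open whether cost $\bigO(e(d))$ is possible. We prove that it is not, even on subcubic trees: every deterministic algorithm has worst-case cost $\Omega(e(d)\,\alpha(d))$, where $\alpha$ is the inverse Ackermann function. We complement this with an algorithm of cost $\bigO(e(d)\log\log d)$ on trees.
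\end{abstract}

\section{Introduction}

We consider the \emph{treasure hunt problem} studied by Awerbuch, Betke, Rivest, and Singh~\cite{ABRS}. An agent starts at a source vertex of an unknown connected, unweighted graph with finite degrees. Vertices have distinct labels, and the edges at each vertex are distinguished by port numbers. In one \emph{step}, the agent chooses a port and traverses the corresponding edge. It then learns the label and degree of the vertex it has reached, and the port through which it arrived. Its memory and computing power are unlimited. A treasure is hidden at some vertex, and the \emph{cost} of an algorithm is the number of steps made until this vertex is reached. All algorithms in this paper are deterministic.

Let $d$ be the distance from the source to the treasure, which the agent does not know. The natural benchmark is the number $e(d)$ of edges with an endpoint at distance less than $d$ from the source. Breadth-first search inspects only these edges, and cost $\Omega(e(d))$ is unavoidable in the worst case~\cite{BDLP}. An agent, however, has to walk between the edges it inspects. On a line, imitating breadth-first search already costs $\Omega(e(d)^2)$. Depth-first search walks economically, but may spend arbitrarily long beyond distance~$d$.

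The basic question is whether the two advantages can be combined. In their model, where the agent also has a bounded fuel tank, Awerbuch et al.\ conjectured that not even a nearly linear cost is achievable~\cite{ABRS}. Two decades later, Bouchard, Dieudonn\'e, Labourel, and Pelc refuted this with an algorithm of cost $\bigO(e(d)\log d)$~\cite{BDLP}. This left open whether the factor $\log d$ can be removed. To our knowledge, no lower bound beyond $\Omega(e(d))$ was known.

\paragraph*{Our results.}
We show that linear cost is impossible. Write $f^{(m)}$ for the $m$-fold iterate of a function $f$, and define the Ackermann hierarchy and its inverse by
\[
A_1(m)=2^m,\qquad A_{r+1}(m)=A_r^{(m)}(m),\qquad \alpha(D)=\min\{r\geq 1: A_r(r)\geq D\}.
\]
A graph is called \emph{subcubic} if its maximum degree is at most three. Logarithms are binary.

\begin{theorem}\label{thm:lower}
For every sufficiently large integer $D$ and every treasure hunt algorithm, there is a finite subcubic tree with a treasure at distance $d\in(D/4,D]$ on which the algorithm has cost more than $\alpha(D)\,e(d)/72$. In particular, no algorithm has cost $\bigO(e(d))$.
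\end{theorem}

The algorithm may depend on $D$, and our trees satisfy $d\leq e(d)\leq 18D$. Thus the bound holds even if the agent knows both $d$ and $e(d)$ up to a constant factor. It also holds in the model of~\cite{ABRS}, so the conjecture made there becomes true when ``nearly linear'' is replaced by ``linear''.

Our second result shows that, on trees, the factor $\log d$ can be reduced exponentially.

\begin{theorem}\label{thm:upper}
There is an algorithm that, in every tree, finds a treasure at distance $d\geq 4$ at cost $\bigO(e(d)\log\log d)$.
\end{theorem}

Theorem~\ref{thm:lower} settles whether linear cost is possible, but we do not determine the exact overhead. It lies between $\Omega(\alpha(d))$ and $\bigO(\log\log d)$ on trees, and between $\Omega(\alpha(d))$ and $\bigO(\log d)$ in general.

\paragraph*{Related work.}
On a line, cost $\bigO(d)$ is achieved by doubling the search radius~\cite{BCR}. For general graphs and any fixed $\gamma>0$, Duncan, Kobourov, and Kumar achieve cost $\bigO(e((1+\gamma)d))$~\cite{DKK}, which is not bounded by any function of $e(d)$. The algorithm of~\cite{BDLP} combines their technique with a binary search for the radius at which the ball doubles in size. Our algorithm also uses such searches, but distributes most of their work over small parts of the tree. The value of initial knowledge for treasure hunt in trees is studied in~\cite{BLP}. A related problem is explorable heap selection~\cite{KSW,Borst}, in which arbitrary heap-ordered keys play the role of the distance from the source.

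Our lower bound takes its method from online graph exploration, where an agent has to visit all vertices of a weighted graph. A constant-competitive algorithm for that problem was found very recently~\cite{BCZ}. Lower bounds of $5/2$, $10/3$, and $4$ were proved by Dobrev, Kr\'alovi\v{c}, and Markou~\cite{DKM}, by Birx, Disser, Hopp, and Karousatou~\cite{Birx}, and by Balig\'acs~\cite{Bal}. We follow Balig\'acs's version of their block constructions. There, an adversarial strategy grows chains of blocks from a common vertex, using the strategy of the level below. The agent either moves back and forth between the chains or commits to one, and an amortized cost measure accounts for both cases. Replacing vertices of high degree by binary trees is also taken from~\cite{Bal}. What we add is a way to make part of the agent's work useless in retrospect, together with a placement of the blocks under which a single radius $d$ realizes all these decisions.

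\section{The adversary model}\label{sec:model}

All trees are rooted at the source. The \emph{depth} of a vertex is its distance from the root, and the depth of an edge is that of its lower endpoint. Thus $e(d)$ is the number of edges of depth at most~$d$.

Since the algorithm is deterministic, an adversary may build the tree while the agent walks, provided that it never changes anything the agent has seen. The partial tree contains \emph{loose edges}. A loose edge has not been traversed yet. Its upper endpoint is fixed, but what lies below it is not. Initially, the tree consists of the root and one loose edge. At any time, the adversary may \emph{close} a loose edge by making its lower endpoint a leaf. When the agent traverses a loose edge, the adversary either closes it or attaches a block to it. Labels and port numbers are chosen arbitrarily.

A \emph{block} attached to a loose edge $f$ has three parts (see Figure~\ref{fig:block}).
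\begin{itemize}
\item The \emph{stem} is a path whose first edge is $f$.
\item The \emph{hub} is a complete binary tree with $M$ leaves, rooted at the lower end of the stem.
\item From each leaf of the hub descends an \emph{arm}, a path of $\ell$ edges. The lower end of each arm carries one new loose edge.
\end{itemize}
Every block has a \emph{size} $s$, which is a power of two, and is of one of two kinds. In a \emph{bush}, we have $M=s$ and $\ell=0$. In a \emph{fork}, we have $M\ell=s$ and $M,\ell\geq 2$. Every tree built in this way is subcubic.

A block is \emph{live} when it is attached. The adversary may later \emph{roll back} to an earlier time $\tau$. This means that all blocks attached after $\tau$ become \emph{dead}, permanently. A rollback does not alter the tree. It is a promise that, apart from their stems, these blocks will not count towards $e(d)$.

\begin{figure}[t]
\centering
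\begin{tikzpicture}[font=\small]
\draw[thick] (-0.8,0) -- node[above]{stem} (2.5,0);
\draw[thick,fill=black!10] (2.5,0) -- (4.3,0.9) -- (4.3,-0.9) -- cycle;
\node at (3.7,0) {hub};
\foreach \y in {-0.9,-0.3,0.3,0.9}{
  \draw[thick] (4.3,\y) -- (6.8,\y);
  \draw[thick,dotted] (6.8,\y) -- (7.3,\y);}
\node at (5.55,1.15) {arms};
\draw[->] (-1,-1.4) -- (10.8,-1.4) node[right]{depth};
\foreach \x in {0,2.5,7.5,10}{\draw (\x,-1.3) -- (\x,-1.5);}
\node[below] at (0,-1.5) {$H_i$};
\node[below] at (2.5,-1.5) {$H_i+\epsilon_i$};
\node[below] at (7.5,-1.5) {$H_i+3\epsilon_i$};
\node[below] at (10,-1.5) {$H_i+4\epsilon_i$};
\end{tikzpicture}
\caption{A fork with its loose edges (dotted), placed as block $i$ in Section~\ref{sec:arrangement}. If the block dies, then $d\leq H_i+\epsilon_i$. If it stays live, then $H_i+3\epsilon_i<d\leq H_i+4\epsilon_i$.}\label{fig:block}
\end{figure}

\section{Overview of the proof of Theorem~\ref{thm:lower}}

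The proof has two parts. In Section~\ref{sec:recursion}, we force the agent to make many steps per unit of live size. Suppose that some strategy forces $\rho$ steps per unit. We build a fork and run a copy of this strategy at the end of every arm. If the agent stays below one arm for $5\rho\ell$ steps, we roll back this visit and give up the arm. The wasted steps more than pay for the arm. If the agent always leaves earlier, it walks along an arm at least once for every $5\rho\ell$ steps below it, which raises its cost by a factor of $1+1/(5\rho)$. In both cases, we force $\rho+1/5$ steps per unit. When only one arm remains, we attach the next fork below it, so that the forks form a chain.

In Section~\ref{sec:arrangement}, we keep the promises made by the rollbacks. Above each hub, we leave a range of depths large enough for all later blocks, so that the construction can continue there if the block dies. Consequently, the available range shrinks by a constant factor with every block, and so must the arms. We compensate by giving later forks more arms, which the analysis of Section~\ref{sec:recursion} permits. More arms lead to more blocks, and hence to still shorter arms. This feedback terminates, and it is the source of the Ackermann function.

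\section{Recursive block construction}\label{sec:recursion}

For $j\geq 0$ and a power of two $s$, we define an adversarial strategy $\St_j(s)$ of \emph{level} $j$ and \emph{size} $s$. It is started on a loose edge, and its \emph{territory} consists of this edge and all edges below it. It runs until an enclosing strategy \emph{stops} it, which also stops all strategies nested in it. The lengths of the stems and the factorization $s=M\ell$ of each fork are fixed later. This section holds for any such choices.

\medskip\noindent
\textbf{Level $0$.} When the agent traverses a loose edge of the territory, the strategy closes it if the territory contains another loose edge. Otherwise, it attaches a bush of size $s$.

\medskip\noindent
\textbf{Level $j\geq 1$.} The strategy is initially \emph{idle}, and while it is idle its territory contains exactly one loose edge. When the agent traverses this edge, the strategy attaches a fork of size $s$, with $M$ arms of length $\ell$. It declares all arms \emph{active} and starts a copy of $\St_{j-1}(\ell/2)$ on the loose edge of each arm. We call this copy the \emph{substrategy} of the arm.

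A \emph{visit} to an arm begins when the agent steps from the hub onto the arm, and ends when the agent is back in the hub. The \emph{inner steps} of the visit are those along edges in the territory of the substrategy. The strategy applies two rules.
\begin{enumerate}[label=S\arabic*)]
\item When a visit to an active arm reaches $(j+4)\ell$ inner steps, the arm is \emph{cut} and is no longer active. The strategy rolls back to the beginning of the visit, stops the substrategy, and closes all loose edges below the arm.
\item When only one active arm remains, the fork is \emph{finished}. The strategy stops the substrategy of this arm, keeps one loose edge below the arm, and closes the others. It is now idle again.
\end{enumerate}
If one step causes reactions at several levels, they are carried out from the lowest level upwards. Statements about a point in time refer to the state after all reactions to a step.

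\begin{observation}\label{obs:basic}
The strategies have the following properties.
\begin{enumerate}[label=\alph*)]
\item The territory of a running strategy contains a loose edge. In particular, S2) is well defined.
\item No dead block has a loose edge.
\item When a block is attached to a loose edge of a bush, the bush has no other loose edge.
\item During $T$ steps of the agent, a strategy of size $s$ itself attaches at most $T/s+1$ blocks.
\end{enumerate}
\end{observation}

\begin{proof}
Part a) follows by induction on the level. A strategy of level $0$ never closes its last loose edge. A strategy of higher level is idle or has a running substrategy. An enclosing strategy closes edges in the territory only when it stops the strategy.

For b), all blocks attached during a visit lie below the visited arm, and S1) closes all loose edges there. For c), no strategy is started on a loose edge of a bush, so the territory of the attaching strategy contains the whole bush. A strategy attaches a block only to the sole loose edge of its territory.

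For d), consider two consecutive blocks attached by the strategy. At level $0$, the agent traverses all $s$ loose edges of the first to obtain the second. At level $j\geq 1$, it has $M-1\geq M/2$ arms of the first cut, which takes at least $(j+4)\ell M/2\geq s$ steps.
\end{proof}

We track two values for a running strategy. Its \emph{cost} $C$ is the number of steps made so far along edges of its territory. Its \emph{volume} $V$ is the total size of the live blocks in its territory. The next lemma says that all of the volume is paid for at a high rate, except for a reserve of $2s$.

\begin{lemma}\label{lem:block}
At any time at which a strategy $\St_j(s)$ is running, it satisfies
\[
C\geq \frac{j+5}{5}\,(V-2s).
\]
\end{lemma}

\begin{proof}
We use induction on $j$. If a strategy of level $0$ has attached $m$ bushes, then $V\leq ms$. The agent has traversed all loose edges of all but the last of them, so $C\geq (m-1)s\geq V-s$.

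Let $j\geq 1$, and put $\rho=(j+4)/5\geq 1$ and $\rho'=\rho+1/5$. Consider an arm $a$, of length $\ell_a$, in one of the forks attached by the strategy itself. We define a time $t_a$ as follows.
\begin{itemize}
\item If $a$ was cut, then $t_a$ is the beginning of the visit in which it was cut.
\item If $a$ is the remaining arm of a finished fork, then $t_a$ is the time just before the step that finished the fork. This step was made below another arm.
\item Otherwise, $t_a$ is the present time.
\end{itemize}
The substrategy of $a$ is running at time $t_a$. Let $c_a$ and $v_a$ be its cost and volume at that time. Its size is $\ell_a/2$, so by induction
\begin{equation}\label{eq:ind}
c_a\geq\rho\,(v_a-\ell_a).
\end{equation}

\noindent\textbf{Volume.}
The substrategy of $a$ and the strategies nested in it attach blocks after $t_a$ only if $a$ is cut, and then these blocks die. Hence every live block in the territory is one of the strategy's own forks or is counted in some $v_a$. The size of a fork is the total length of its arms, so
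\begin{equation}\label{eq:vol}
V\leq\sum_a(v_a+\ell_a).
\end{equation}

\noindent\textbf{Cost.}
We charge to $a$ the $c_a$ inner steps made up to time $t_a$, the steps on the arm itself up to time $t_a$, and, if $a$ was cut, the $5\rho\ell_a$ inner steps that caused the cut. No step is charged twice. Indeed, different arms of one fork are charged for steps on disjoint sets of edges, and different forks are charged for steps in disjoint periods of time.

Up to time $t_a$, every visit to $a$ has at most $5\rho\ell_a$ inner steps. A visit with an inner step also has at least $\ell_a$ steps on the arm. Thus at least $c_a/(5\rho)$ steps on the arm are charged. By~\eqref{eq:ind}, the first two kinds of steps contribute at least
\[
\Bigl(1+\frac{1}{5\rho}\Bigr)c_a\;\geq\;\rho'(v_a-\ell_a)\;=\;\rho'(v_a+\ell_a)-2\rho'\ell_a .
\]
Over the arms of one fork, the terms $2\rho'\ell_a$ add up to $2\rho's$. In a finished fork, at least half of the arms were cut. The third kind of steps then contributes at least $5\rho s/2$, which exceeds $2\rho's$ because $\rho'\leq 6\rho/5$. At most one fork is unfinished. Together with~\eqref{eq:vol}, this gives
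\[
C\geq\rho'\sum_a(v_a+\ell_a)-2\rho's\geq\rho'(V-2s).\qedhere
\]
\end{proof}

\section{Block arrangement}\label{sec:arrangement}

We now choose the stems and arms so that the live blocks determine $e(d)$ up to a constant factor. We use freely that $A_r(m)>m$ and that $A_r(m)$ is nondecreasing in both $r\geq 1$ and $m\geq 1$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $D$ be so large that $\alpha(D)\geq 7$. Set
\[
k=\Bigl\lfloor\frac{\alpha(D)-7}{2}\Bigr\rfloor,\qquad n=A_{2k+4}(k+6),
\]
and let $S$ be the power of two with $D/4<S\leq D/2$. For $m\geq 5$, we have
\begin{equation}\label{eq:A2}
2^{5m}\leq 2^{2^m}\leq A_2(m).
\end{equation}
Since $2k+6<\alpha(D)$, it follows that
\[
4\cdot 16^n\leq A_2(n)\leq A_{2k+4}^{(2)}(k+6)\leq A_{2k+5}(k+6)\leq A_{2k+6}(2k+6)<D .
\]
Hence $S\geq 16^n$. For $1\leq i\leq n$, define $\epsilon_i=2S/4^i$. These numbers are powers of two with
\begin{equation}\label{eq:eps}
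\epsilon_i\geq 2\sqrt S\geq\max\{2,\log S\}\qquad\text{and}\qquad 3\sum_{i<i'\leq n}\epsilon_{i'}<\epsilon_i .
\end{equation}

\noindent\textbf{Construction.}
We start $\St_k(S)$ on the initial loose edge and let the agent make $T=(k+5)S$ steps without showing it the treasure. (An algorithm that halts earlier fails to find the treasure.) We number the blocks $1,2,\dots$ in the order in which they are attached, over all levels. The rules below specify the first $n$ blocks, and Claim~\ref{cl:few} shows that this suffices.

If block $i$ is a fork, we give it arms of length $\epsilon_i$. Its substrategies then have size $S/4^i$. We call block $i$ the \emph{parent} of the blocks attached by these substrategies themselves. The blocks attached by $\St_k(S)$ itself get a dummy parent with number $0$. Thus a block $i$ with parent $p<i$ has size
\begin{equation}\label{eq:size}
s_i=S/4^p\geq 2\epsilon_i .
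\end{equation}
If it is a fork, its number of arms $s_i/\epsilon_i$ is a power of two between $2$ and $4^i$, as required.

To choose the stems, define the \emph{horizon} at any time as
\[
H=3\sum_{i\text{ live}}\epsilon_i ,
\]
and let $H_i$ be its value immediately before block $i$ is attached. From then on, blocks with smaller numbers contribute at most $H_i$ to the horizon. They contribute exactly $H_i$ as long as block $i$ is live, because a rollback that kills one of them also kills block $i$. By~\eqref{eq:eps}, blocks with larger numbers contribute less than $\epsilon_i$. Therefore,
\begin{align}
H_i+3\epsilon_i\leq H&<H_i+4\epsilon_i &&\text{while block $i$ is live,}\label{eq:live}\\
H&<H_i+\epsilon_i &&\text{once block $i$ is dead.}\label{eq:dead}
\end{align}

We let the stem of block $i$ end at depth $H_i+\epsilon_i$. Its hub has height at most $\log S\leq\epsilon_i$, so its arms end at depth at most $H_i+3\epsilon_i$. By Observation~\ref{obs:basic}b) and~\eqref{eq:live}, the upper endpoint of every loose edge thus has depth at most $H$ at all times. In particular, the stem of the next block can always be chosen as prescribed.

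\begin{claim}\label{cl:few}
Fewer than $n$ blocks are attached.
\end{claim}

\begin{proof}
Suppose otherwise, and consider the construction up to the moment when block $n$ is attached. Let the level of a block be that of the strategy attaching it, and give the dummy level $k+1$. The level of a parent is then one more than that of its children. Block $i\geq 0$ starts at most $4^i$ strategies, each of size $S/4^i$. By Observation~\ref{obs:basic}d), it has at most
\[
4^i\bigl((k+5)4^i+1\bigr)\leq(k+6)16^i
\]
children. We prove the following by induction on $r=-1,0,\dots,k$.
\begin{quote}
If $k+6\leq m\leq m'\leq n$ and the blocks $m+1,\dots,m'$ all have level at most $r$, then $m'<A_{2r+4}(m)$.
\end{quote}
For $r=-1$, we have $m'=m<A_2(m)$. Let $r\geq 0$ and $B=A_{2r+2}$. Let $i_1<\dots<i_t$ be the blocks of level exactly $r$ among $m+1,\dots,m'$. Their parents have level $r+1$, and hence numbers at most $m$. Using~\eqref{eq:A2}, we get
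\[
t\leq(k+6)\sum_{i=0}^m16^i<2m\cdot16^m\leq 2^{5m}\leq B(m).
\]
Put $i_0=m$ and $i_{t+1}=m'+1$. The blocks strictly between $i_h$ and $i_{h+1}$ have level at most $r-1$, so $i_{h+1}\leq B(i_h)$ by induction. With $x=B(m)\geq t+1$, we obtain
\[
m'<B^{(t+1)}(m)\leq B^{(x)}(x)=A_{2r+3}(x)\leq A_{2r+3}^{(2)}(m)\leq A_{2r+4}(m).
\]
This completes the induction. For $r=k$, $m=k+6$, and $m'=n$, it yields the contradiction $n<n$.
\end{proof}

From now on, let $H$ be the horizon after $T$ steps, and set $d=H+1$. By Observation~\ref{obs:basic}a), there is still a loose edge, and its upper endpoint has depth at most $H$. We extend it to a path ending at depth $d$, put the treasure at the end of this path, and close all other loose edges. On the resulting tree, the algorithm has cost more than $T$. Block $1$ is attached before any visit begins, so it is live. By~\eqref{eq:live}, we have $3S/2<d\leq 2S$, and hence $d\in(D/4,D]$.

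\medskip\noindent\textbf{Analysis.}
Let $V$ be the total size of all live blocks.

\begin{claim}\label{cl:ball}
We have $e(d)\leq 5V+S/2$.
\end{claim}

\begin{proof}
The stem of block $1$ has $\epsilon_1=S/2$ edges. We assign every other edge of the tree to a block. Block $i$ receives its hub, its arms, and the \emph{continuation} of each loose edge it was created with. This continuation is a single closed edge, the stem of another block, or the path to the treasure. All edges assigned to block $i$ lie below the root of its hub, which has depth $H_i+\epsilon_i$.

If block $i$ is dead, then $d\leq H_i+\epsilon_i$ by~\eqref{eq:dead}, so none of its edges counts towards $e(d)$.

Let block $i$ be live. A stem ends at depth at most the value of the horizon immediately after its block is attached, and the treasure has depth $H+1$. By~\eqref{eq:live}, every continuation assigned to block $i$ therefore ends at depth at most $H_i+4\epsilon_i$, and has at most $3\epsilon_i$ edges.

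If block $i$ is a fork with $M=s_i/\epsilon_i$ arms, its hub has at most $2M\leq s_i$ edges, its arms have $s_i$ edges, and its continuations have at most $3\epsilon_iM=3s_i$ edges. If it is a bush, its hub has at most $2s_i$ edges. By Observation~\ref{obs:basic}c), all but at most one of its $s_i$ continuations are single edges, and the exception has at most $3\epsilon_i\leq 2s_i$ edges by~\eqref{eq:size}. In both cases, at most $5s_i$ edges are assigned to block $i$.
\end{proof}

Lemma~\ref{lem:block}, applied to $\St_k(S)$, gives $V\leq 5T/(k+5)+2S=7S$. By Claim~\ref{cl:ball}, we have $e(d)\leq 36S\leq 18D$. Since $k+5\geq\alpha(D)/2$, the cost of the algorithm exceeds
\[
T=(k+5)S\geq\frac{\alpha(D)}{72}\,e(d).\qedhere
\]
\end{proof}

All vertices of our tree have depth at most $2S\leq D$. Hanging a path below the treasure makes the largest depth exactly $D$ without changing $e(d)$. The bound therefore also holds for an agent whose fuel tank~\cite{ABRS} or rope~\cite{DKK} reveals the radius of the graph.

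\section{An algorithm for trees}\label{sec:algorithm}

We now prove Theorem~\ref{thm:upper}. A plain binary search for the right radius traverses the known tree once for each of its $\log d$ bits. We find only the leading $\bigO(\log\log d)$ bits in this way, and obtain each further bit from a small part of the tree. To limit the walking between these parts, the agent does an amount of work in each region that is proportional to the distance it travels to get there. This principle is familiar from online service with delay~\cite{AGGP}. We first assume that upper bounds on $d$ and $e(d)$ are given.

\begin{lemma}\label{lem:sweep}
Let $q\geq 1$ and $r=2^q$, and let $N$ be a positive multiple of $r$. There is a procedure that starts and ends at the root, has cost $\bigO(qN)$ on every tree, and traverses all edges of depth at most $d$ whenever $d\leq 2^r$ and $d\leq e(d)\leq N$.
\end{lemma}

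\begin{proof}
Let $u=N/r$. The agent can test whether $e(t)\leq N$ at cost $\bigO(N)$, by a depth-first search to depth $t$ that is abandoned after $N+1$ distinct edges. With $\bigO(q)$ such tests, it finds the largest $b\in\{0,u,2u,\dots,N\}$ with $e(b)\leq N$, and traverses all edges of depth at most $b$. Let $b'=\min\{b+u,2^r\}$. If $b'\leq b$, the procedure ends. Otherwise, all edges of depth greater than $b'$ are ignored from now on.

\medskip\noindent\textbf{Construction.}
The agent maintains a \emph{recorded} subtree containing the root. Initially, it consists of the edges of depth at most $b$. Every recorded edge has been traversed, but not necessarily conversely. An unrecorded edge whose upper endpoint lies in the recorded tree is \emph{open}, and this endpoint is an \emph{open vertex}. The agent also maintains two partitions.
\begin{itemize}
\item The depths $b+1,\dots,b'$ are partitioned into intervals, called \emph{classes}. Initially, there is one class.
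\item The open edges are partitioned into \emph{groups}, which may be empty. Each group comes with a walk of length at most $2u$ in the recorded tree that contains the upper endpoints of its edges. Initially, we obtain at most $r$ groups by cutting up a depth-first tour of the recorded tree.
\end{itemize}
The \emph{forest} of a group consists of its edges and all edges below them. To \emph{advance} a group, the agent proceeds as follows. If the forest has fewer than $u$ edges, it records all of them. Otherwise, it \emph{selects} the first class $I$ such that at least $u$ edges of the forest have depth at most $\max I$. It records all edges of the forest of depth less than $\min I$. It then records edges of the forest with depth in $I$, keeping the recorded tree connected, until $u$ edges have been recorded in total. If $|I|>1$, it splits $I$ into two classes whose sizes differ by at most one.

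In either case, detours through the newly recorded edges extend the walk of the group to length at most $4u$. We cut this walk in half, and replace the group by two new groups that share the open edges remaining in its forest.

An agent standing on the walk can count the edges of the forest up to a given depth, stopping at $u$, at cost $\bigO(u)$. A binary search over the classes thus finds $I$. One more depth-first search, which enters edges with depth in $I$ only until their quota is reached, traverses the edges to be recorded. With $K$ classes, advancing a group and returning costs $\bigO(u(1+\log K))$.

For $1\leq i\leq q$, an \emph{$i$-region} is the subtree rooted at a vertex of depth $\max\{0,b-2^iu\}$, provided that this subtree contains a vertex of depth $b$. Open vertices have depths between $b$ and $b+u$. Hence each lies in exactly one $i$-region, at distance $\bigO(2^iu)$ from its root. The following procedure is called at an open vertex $x$, and returns the agent to $x$.
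\begin{itemize}
\item $\Search(0)$: Advance a group containing an open edge whose upper endpoint is $x$.
\item $\Search(i)$ for $i\geq 1$: Do the following twice. If the $i$-region of $x$ contains an open vertex, walk to one of minimum depth, call $\Search(i-1)$ there, and walk back.
\end{itemize}
The agent repeats the following seven times. If there is an open vertex, it walks from the root to one of minimum depth, calls $\Search(q)$ there, and walks back.

\medskip\noindent\textbf{Cost.}
There are at most $7\cdot2^{q-i}$ calls of $\Search(i)$. For $i\geq 1$, each spends $\bigO(2^iu)$ steps outside its subcalls, which gives $\bigO(N)$ steps for each $i$. The walks from and to the root also cost $\bigO(N)$. There are at most $7r$ advances, and hence at most $7r+1$ classes. The advances thus cost $\bigO(r\cdot uq)$. In total, the cost is $\bigO(qN)$.

\medskip\noindent\textbf{Correctness.}
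Let $d$ be as in the statement. If $d\leq b$, there is nothing to prove. Otherwise, $b<d\leq N$, so $e(b+u)>N\geq e(d)$ by the choice of $b$. Hence $b<d\leq b'$.

Let $\hat d$ be the maximum of the class currently containing $d$. This value never increases. Call an open edge and its upper endpoint \emph{relevant} if the edge has depth at most $\hat d$. A call of $\Search$ is \emph{good} if its vertex is relevant when the call starts. Let $g_i$ be the number of good calls of $\Search(i)$.

We first bound $g_0$. Call an advance \emph{productive} if it selects a class $I$ with $\max I\leq\hat d$. If $\max I\leq d$, it records $u$ edges of depth at most $d$, which happens at most $N/u=r$ times. Otherwise, $I$ contains both $d$ and a larger depth, so the class containing $d$ is halved. This happens at most $r$ times, because the initial class has at most $2^r$ elements. Thus at most $2r$ advances are productive. Any other advance records all edges of its forest of depth at most $\hat d$, so the two groups it creates never contain a relevant edge. Every group is advanced at most once, and therefore
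\[
g_0\leq r+2\cdot 2r=5r .
\]

Next, let $n_i$ be the number of $i$-regions. If $b\geq 2^iu$, every $i$-region contains a path of $2^{i-1}u$ edges with depths in $(b-2^iu,\,b-2^{i-1}u]$. These paths are edge-disjoint over all regions and all such $i$, so their total length is at most $e(b)\leq ru$. For all other $i$, we have $n_i\leq 1$. Hence
\[
\sum_{i=1}^q2^{i-1}n_i\leq r+\sum_{i=1}^q2^{i-1}<2r .
\]

Consider a good call of $\Search(i)$ with $i\geq 1$. Its first subcall is good. It also makes a good second subcall, unless its $i$-region contains no relevant vertex by then. In that case, the region never contains a relevant vertex again. Indeed, a vertex that becomes open later is a descendant of a vertex that is open now, and this ancestor lies in the same region because its depth is at least $b$. So the exception occurs at most once per $i$-region, and $g_{i-1}\geq 2g_i-n_i$. Multiplying by $2^{i-1}$ and summing over $i$, we get
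\[
r\,g_q=2^qg_q\leq g_0+\sum_{i=1}^q2^{i-1}n_i<7r .
\]
If an edge of depth at most $d$ remained unrecorded, there would be a relevant vertex at all times. All seven calls of $\Search(q)$ would then be made and be good, contradicting $g_q<7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Start with $q=1$ and $N=2$, and run the procedure of Lemma~\ref{lem:sweep} repeatedly until the treasure is found. After each run, the agent checks from the degrees it has seen whether all edges of depth at most $2^r$ have been traversed. If so, it doubles $q$ and then replaces $N$ by $\max\{N,2^q\}$. If not, it doubles $N$. Both $N$ and $r=2^q$ remain powers of two with $N\geq r$.

The value $q$ is doubled only if $2^r<d$. Hence we always have $r\leq(\log d)^2\leq 2d\leq 2e(d)$ and $q\leq 2\log\log d$. If $N\geq e(d)$, then Lemma~\ref{lem:sweep}, applied to the depth $\min\{d,2^r\}$, shows that the treasure is found or $q$ is doubled. So $N$ is doubled only if $N<e(d)$, and we always have $N\leq 2e(d)$. The product $qN$ at least doubles from one run to the next. Thus the treasure is found, and the total cost is a geometric sum of order $\bigO(e(d)\log\log d)$.
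\end{proof}

We close with two limitations. The adversary of Theorem~\ref{thm:lower} is adaptive, so it does not rule out a randomized algorithm of expected cost $\bigO(e(d))$. The proof of Theorem~\ref{thm:upper} uses that the distance of a vertex from the source is known as soon as the vertex is reached, which fails in graphs with cycles.

\begin{thebibliography}{BDHK24}

\bibitem[ABRS99]{ABRS}
B.~Awerbuch, M.~Betke, R.~L. Rivest, and M.~Singh.
Piecemeal graph exploration by a mobile robot.
\emph{Information and Computation}, 152:155--172, 1999.

\bibitem[AGGP17]{AGGP}
Y.~Azar, A.~Ganesh, R.~Ge, and D.~Panigrahi.
Online service with delay.
In \emph{Proceedings of STOC}, 2017.

\bibitem[Bal26]{Bal}
J.~Balig\'acs.
A lower bound of 4 for online graph exploration.
arXiv:2607.15113, 2026.

\bibitem[BCR93]{BCR}
R.~Baeza-Yates, J.~Culberson, and G.~Rawlins.
Searching in the plane.
\emph{Information and Computation}, 106:234--252, 1993.

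\bibitem[BCZ26]{BCZ}
J.~Balig\'acs, C.~Coester, and M.~Zbysi\'nski.
Constant-competitive online graph exploration.
arXiv:2612.00170, 2026.

\bibitem[BDHK21]{Birx}
A.~Birx, Y.~Disser, A.~V. Hopp, and C.~Karousatou.
An improved lower bound for competitive graph exploration.
\emph{Theoretical Computer Science}, 868:65--86, 2021.

\bibitem[BDHK24]{Borst}
S.~Borst, D.~Dadush, S.~Huiberts, and D.~Kashaev.
A nearly optimal randomized algorithm for explorable heap selection.
\emph{Mathematical Programming}, 2024. arXiv:2210.05982.

\bibitem[BDLP23]{BDLP}
S.~Bouchard, Y.~Dieudonn\'e, A.~Labourel, and A.~Pelc.
Almost-optimal deterministic treasure hunt in unweighted graphs.
\emph{ACM Transactions on Algorithms}, 19:22:1--22:32, 2023. Preprint: arXiv:2010.14916.

\bibitem[BLP25]{BLP}
S.~Bouchard, A.~Labourel, and A.~Pelc.
Impact of knowledge on the cost of treasure hunt in trees.
arXiv:2503.13100, 2025.

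\bibitem[DKK06]{DKK}
C.~A. Duncan, S.~G. Kobourov, and V.~S.~A. Kumar.
Optimal constrained graph exploration.
\emph{ACM Transactions on Algorithms}, 2:380--402, 2006.

\bibitem[DKM12]{DKM}
S.~Dobrev, R.~Kr\'alovi\v{c}, and E.~Markou.
Online graph exploration with advice.
In \emph{Proceedings of SIROCCO}, 2012.

\bibitem[KSW86]{KSW}
R.~M. Karp, M.~Saks, and A.~Wigderson.
On a search problem related to branch-and-bound procedures.
In \emph{Proceedings of FOCS}, pages 19--28, 1986.

\end{thebibliography}

\end{document}
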